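# Mean Magnetic Field and Magnetic Prandtl Number in Magnetohydrodynamic Turbulence: Rigorous Results from a One-Dimensional Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomly forced Burgers-like model of magnetohydrodynamics (MHD) as the viscosity and resistivity tend to zero at a fixed ratio $P$. For every $P>1$ and every smooth nondegenerate noise we prove, contrary to earlier arguments, that the steady-state energy spectrum depends on the mean magnetic field. At each finite mean field the energy exceeds that of two decoupled Burgers equations, because of shocks which transfer energy between the Elsässer fields. The Burgers spectrum is recovered, for any $P$, as the mean field tends to infinity. For $1/|k|$ forcing we also prove Kolmogorov's two-thirds law up to a logarithm, for all $P$ and uniformly in the mean field.

## I. Introduction and Results

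The randomly forced Burgers equation is one of the few models of turbulence whose statistics can be established rigorously. Its inviscid limit has a unique steady state [1], and sharp bounds on its spectrum are known for smooth forcing [2]. Its counterpart for a conducting fluid is the one-dimensional ($1d$) MHD model [3,4]

$$
\begin{aligned}
\partial_t u+b_0\partial_x b+u\partial_x u+b\partial_x b&=\nu\,\partial_x^2u+f_u,\\
\partial_t b+b_0\partial_x u+\partial_x(ub)&=\mu\,\partial_x^2 b+f_b .
\end{aligned}\tag{1}
$$

Here $b_0$ is the mean magnetic field, $u$ and $b$ are $2\pi$-periodic with zero mean, and the couplings have been scaled to unity. We write $P=\nu/\mu$ for the magnetic Prandtl number and $D=(\nu+\mu)/2$.

Basu, Bhattacharjee and Ramaswamy [5] used (1) to test Kraichnan's proposal [6] that a mean field changes the energy spectrum. For $P=1$ the Elsässer fields $z^\pm=u\pm b$ obey separate Burgers equations, and opposite Galilean boosts remove $b_0$. For $P\ne1$ they discarded the terms in $\nu-\mu$ as subdominant to the Alfvén terms at small wavenumber, and at $b_0=0$ they appealed to a renormalisation-group flow towards $P=1$. They concluded that the spectrum is that of the Burgers equation, whatever the mean field and the forcing. A related conclusion was later reached by mode-coupling methods in three dimensions [7].

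For $P\neq1$ the maximum principles which underlie the Burgers theory are lost. Existing work treats the stability of individual waves [8], the division of dissipation between the two fields [9], and shock profiles of quadratic systems with unequal viscosities [10,11]. We know of no rigorous result on the forced spectrum.

We take the forces to be Gaussian, homogeneous, smooth in space and white in time. Precise definitions are in Sec. II. In a steady state, set

$$E(k)=\tfrac12\langle|u_k|^2+|b_k|^2\rangle=\tfrac14\langle|z_k^+|^2+|z_k^-|^2\rangle,\qquad \mathcal E=\sum_kE(k).$$

Let $E_B(k)$ and $\mathcal E_B$ be the same quantities with each $z^\pm$ replaced by the steady state of the inviscid Burgers equation with force $f_u\pm f_b$. These do not involve $b_0$, and they are the prediction of [5] as $D\to0$. We prove three results, each for fixed $P$ and for every steady state.

**(A) Finite mean field.** *Let $P>1$ and let the noise be nondegenerate. For every $b_0$ there are $c_0,D_0>0$ such that*
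$$\mathcal E\ge\mathcal E_B+c_0\qquad\text{for all }D<D_0.\tag{2}$$
*For arbitrary $P$, $b_0$ and noise, $\liminf_{D\to0}\mathcal E\ge\mathcal E_B$.*

**(B) Strong mean field.** *Let $P>0$. If $D\to0$ and $|b_0|\to\infty$, at any relative rate, the law of each $z^\pm$ converges weakly on $L^2$ to the corresponding Burgers steady state, and*
$$\sum_k|E(k)-E_B(k)|\to0.\tag{3}$$

**(C) Scaling.** *Let $\varepsilon$ be the rate of energy injection, and $\varepsilon_l$ the part injected at $1/l\le|k|\le2/l$. Define*
$$S_p(l)=\sum_\pm\langle|z^\pm(x+l)-z^\pm(x)|^p\rangle,\qquad \Sigma(l)=\sum_k\min(1,k^2l^2)E(k).$$
*With $\bar P=\max(P,1/P)$, for all $D$, $b_0$ and $l>0$,*
$$S_3(l)\le48(1+\bar P)\,\varepsilon l.\tag{4}$$
*For $0<l\le1$, with positive constants depending only on $P$,*
$$c\min\{(\varepsilon_l l)^{2/3},\ \varepsilon_l l^2/D\}\le\Sigma(l)\le C(\varepsilon l)^{2/3}.\tag{5}$$

By (5), the energy above a wavenumber $k_0$ is $O(k_0^{-2/3})$, uniformly in $D$ and $b_0$. Under the hypotheses of (A), it follows that there is a $k_0$, independent of $D$, such that

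$$\sum_{|k|\le k_0}\big[E(k;b_0)-E(k;b_0')\big]\ge c_0/2\tag{6}$$

for all small $D$ and all large $|b_0'|$. Thus **the spectrum depends on the mean field**. For $b_0\ne0$ it does so at wavenumbers where the ratio $|\nu-\mu|k/|b_0|$ of the discarded terms to the Alfvén terms tends to zero. Results (B) and (C) establish the parts of the conclusion of [5] which survive at every Prandtl number.

## II. Equations of motion, noise statistics, and height fields

We write $\int_x$ for the spatial average, $\|f\|^2=\int_x|f|^2$, and $\langle\cdot\rangle$ for the ensemble average. Convolution in $x$ with a smooth probability density of width $r$ is denoted by $[\,\cdot\,]_r$. Products of two-component vectors are componentwise unless a dot is shown.

Put $\mathbf z=(z^+,z^-)$, $\mathbf m=(m_+,m_-)=(b_0,-b_0)$ and $\delta=(\nu-\mu)/2$. With $\mathcal T_\pm=\partial_t+m_\pm\partial_x$, Eq. (1) becomes

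$$\mathcal T_\pm z^\pm+\tfrac12\partial_x(z^\pm)^2=\partial_x\sigma^\pm+\dot W^\pm,\qquad \boldsymbol\sigma=M\mathbf z_x,\quad M=\begin{pmatrix}D&\delta\\ \delta&D\end{pmatrix}.\tag{7}$$

The eigenvalues of $M$ are $\nu$ and $\mu$. We omit the label $\pm$ in statements valid for either field.

The noise is the real field $\mathbf W=\sum_{k\ne0}\mathbf W_k(t)e^{ikx}$. For $k\ge1$ the $\mathbf W_k$ are independent circular complex Brownian motions with $\langle\mathbf W_k\mathbf W_k^\dagger\rangle=tA(k)$, where $A(k)$ decays faster than any power of $k$. Then $\varepsilon=\frac14\sum_{k\neq0}\operatorname{tr}A(k)$. The noise is *nondegenerate* if every $A(k)$ is positive definite. An example is the forcing of [5] with an ultraviolet cutoff $K\ge2$,

$$A(k)=k^{-1}e^{-k/K}A_0\qquad(k\ge1),\tag{8}$$

with $A_0$ Hermitian and positive definite. Imaginary cross-correlations are allowed.

At fixed $D>0$, Eq. (7) is a semilinear parabolic system whose nonlinearity conserves the subcritical norm $\|\mathbf z\|$. The usual energy and Krylov–Bogoliubov arguments [12] give global solutions which are smooth in $x$, and at least one invariant probability measure. Any such measure obeys the energy balance

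$$\Big\langle\int_x\mathbf z_x\cdot M\mathbf z_x\Big\rangle=2\varepsilon.\tag{9}$$

A *steady state* will mean a spatially homogeneous invariant measure. This is no restriction on $E(k)$, which is unchanged by averaging over translations. We do not need uniqueness.

In Secs. II–IV we take $D\le1$. Constants never depend on $D$ or on the choice of steady state. They are independent of $b_0$ except in Secs. III B–D. Result (C), proved independently in Sec. V, gives

$$\langle\|\mathbf z\|^3\rangle\le C,\qquad\langle\|\mathbf z-[\mathbf z]_r\|^2\rangle\le Cr^{2/3},\qquad\sum_{|k|\ge k_0}E(k)\le Ck_0^{-2/3}.\tag{10}$$

The first bound follows from (4) because $-z(x)$ is the average over $l$ of $z(x+l)-z(x)$.

To work with individual realisations, let $Y$ solve $\mathcal TY=\dot W$ with $Y(0)=0$. In the frame moving with velocity $m$, $Y$ has the same law as $W$. In the fixed frame,

$$Y(x,t)=W(x,t)-m\int_0^tW_x(x-m(t-s),s)\,ds .$$

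A nondegenerate Wiener process has full support. In that case $\mathbf Y$ therefore has positive probability of lying in any $C([0,T];C^2)$ neighbourhood of any smooth, zero-mean path starting from zero. This probability does not depend on $D$.

The field $a=z-Y$ obeys

$$\mathcal Ta=\partial_x\big(\sigma-\tfrac12z^2\big),\qquad a\,\partial_x\tfrac12z^2=\partial_x\big(\tfrac13a^3+\tfrac12Ya^2\big)+Y_x\big(\tfrac12a^2+aY\big).\tag{11}$$

Hence, whenever $\|\mathbf Y\|_{C^1}\le R$,

$$\frac{d}{dt}\|\mathbf a\|^2+\int_x\mathbf z_x\cdot M\mathbf z_x\le C_R\|\mathbf Y\|_{C^1}\big(1+\|\mathbf a\|^2\big).\tag{12}$$

We define a height field $h$ by

$$h_x=z,\qquad \int_xh(0)=0,\qquad \frac{d}{dt}\int_xh=-\tfrac12\|z\|^2 .$$

The energy is thus measured by the speed at which the interface $h$ descends. Note that $\operatorname{osc}h\equiv\max h-\min h\le2\pi\|z\|$. If $V$ is the zero-mean primitive of $Y$, then $\psi=h-V$ satisfies

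$$\mathcal T\psi+\tfrac12(\psi_x+Y)^2=\sigma.\tag{13}$$

We shall compare $h$ with the inviscid Burgers interface started from a continuous profile $g$:

$$(L_tg)(x)=V(x,t)+\inf_{\gamma(t)=x}\Big\{g(\gamma(0))+\int_0^t\big[\tfrac12(\dot\gamma-m)^2-(\dot\gamma-m)Y(\gamma,s)\big]ds\Big\}.\tag{14}$$

The maps $L_t$ preserve order, commute with adding constants, and compose over successive time intervals. In particular they do not increase distances in the supremum norm. In the moving frame, $v=\partial_xL_tg$ is the entropy solution of the forced Burgers equation [1, Lemma 2.1]. It has bounded variation for $t>0$, and $\frac d{dt}\int_xL_tg=-\frac12\|v\|^2$.

The one result we need from the ergodic theory is [1, Theorem 1.3]: for smooth white-in-time forcing, this evolution has exactly one invariant measure on zero-mean fields. That measure has finite energy [2] and defines $E_B$.

Finally, completing the square shows that $\mathcal T\chi+\frac12(\chi_x+Y)^2\le\kappa$ implies, along every path $\gamma$,

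$$\frac d{dt}\chi(\gamma(t),t)\le\kappa+\tfrac12(\dot\gamma-m)^2-(\dot\gamma-m)Y.\tag{15}$$

## III. Energy spectrum at finite mean magnetic field

We show that, as $D\to0$, the interface $h$ descends at least as fast as the Burgers interface. For $P>1$ it descends strictly faster on an event whose probability stays positive.

### A. Comparison with the Burgers interface

Fix $T>0$ and define

$$G=\min_x\big[L_Th(0)-h(T)\big].\tag{16}$$

Let $G_j$ be the same quantity for the interval $[jT,(j+1)T]$. In a steady state each $G_j$ has the law of $G$. The properties of $L$ give

$$h(nT)\le L_{nT}h(0)-\sum_{j<n}G_j .$$

Let $g$ be the zero-mean primitive of a field $v$ drawn, independently of the noise, from the Burgers steady state. Then

$$L_{nT}h(0)\le L_{nT}g+\max|h(0)-g|,\qquad \Big\langle\int_xL_{nT}g\Big\rangle=-\tfrac12nT\langle\|v\|^2\rangle .$$

Average these relations, divide by $nT$, let $n\to\infty$ and add the results for the two fields. This gives

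$$\mathcal E\ge\mathcal E_B+\frac{\langle G^++G^-\rangle}{2T}.\tag{17}$$

Next we show that

$$\langle\max(-G,0)\rangle\le C_TD^{1/4}.\tag{18}$$

Work in the moving frame. Mollifying (13) and using Jensen's inequality gives

$$\partial_t[\psi]_r+\tfrac12\big(\partial_x[\psi]_r+[Y]_r\big)^2\le[\sigma]_r .$$

In (14) we need only consider paths with $\frac14\int\dot\gamma^2dt\le\operatorname{osc}h(0)+T\sup|Y|^2$, since the others do worse than the path at rest. Apply (15), with $[Y]_r$ in place of $Y$, to these paths. The errors are controlled by

$$|\psi-[\psi]_r|\le Cr^{1/2}\|a\|,\qquad|[\sigma]_r|\le CDr^{-3/2}\|\mathbf z\|,\qquad|Y-[Y]_r|\le r\|Y\|_{C^1}.$$

We obtain

$$-G\le Cr^{1/2}\big(\|a(0)\|+\|a(T)\|\big)+CDr^{-3/2}\!\int_0^T\!\|\mathbf z\|\,dt+C_Tr\Big(\|z(0)\|+\sup_{t\le T}\|Y\|_{C^1}^2\Big).$$

The choice $r=D^{1/2}$ and the bounds (10) prove (18). Together with (17), this proves the last statement of (A).

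### B. A shock which couples the Elsässer fields

Now let $P>1$. Define $\theta\in(0,1)$ and an inverse width $q$ by

$$P=\frac{1+\theta^2}{(1-\theta)^2},\qquad q=\frac{1-\theta}{2\mu},\qquad\text{so that}\quad 2qM=\frac1{1-\theta}\begin{pmatrix}1-\theta+\theta^2&\theta\\\theta&1-\theta+\theta^2\end{pmatrix}.\tag{19}$$

The vectors $\mathbf e_1=(-1,\theta)$ and $\mathbf e_2=(\theta,-1)$ satisfy $2qM\mathbf e_j=-\mathbf e_j^2$. In terms of the total fields $\mathbf Z=\mathbf z+\mathbf m$, the profile

$$\mathbf Z=\mathbf e_j\tanh qx$$

is therefore an exact stationary solution of the unforced equations. One Elsässer field jumps down and loses energy. The other jumps *up*, which the Burgers equation forbids, and receives a fraction $\theta^3$ of that energy, however small $D$ may be.

Such undercompressive shocks, with straight-line profiles, are known in the theory of quadratic conservation laws [10]. The general stability theory [13] treats small perturbations at fixed viscosity, whereas we need an estimate which is uniform as $D\to0$. We obtain one by adapting the method of $L^2$ contraction with a shift, developed by Kang and Vasseur for compressive shocks [14].

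Put $d=1/4$, and let $\tau(x)=\tanh qx$ for $|x|\le d$. Let $\mathbf e$ be $\mathbf e_1$ or $\mathbf e_2$, and $N=\operatorname{diag}\mathbf e$. We claim that there are $\Lambda,c>0$, depending only on $\theta$, such that for $q\ge4$ and every $\mathbf s\in H^1$,

$$\int_{-d}^d\!\big[\mathbf s_x\!\cdot M\mathbf s_x+\tfrac12\tau'\,\mathbf s\cdot N\mathbf s\big]dx+\Lambda\Big(\int_{-d}^d\!\tau'\,\mathbf e\cdot\mathbf s\,dx\Big)^2\ge c\int_{-d}^d\!\tau'|\mathbf s|^2dx.\tag{20}$$

By symmetry we may take $\mathbf e=\mathbf e_1$. Use $\xi=\tau(x)\in(-\xi_0,\xi_0)$ as the variable, where $\frac12<\xi_0<1$. Write $\mathbf s=\bar{\mathbf s}+\tilde{\mathbf s}$, with $\bar{\mathbf s}$ the mean over $\xi$. The lowest nonzero eigenvalue of Legendre's operator $-\partial_\xi(\xi_0^2-\xi^2)\partial_\xi$ is $2$, so

$$\int\mathbf s_x\cdot M\mathbf s_x\,dx=q\int(1-\xi^2)\,\mathbf s_\xi\cdot M\mathbf s_\xi\,d\xi\ge2q\int\tilde{\mathbf s}\cdot M\tilde{\mathbf s}\,d\xi .$$

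The left side of (20) is consequently at least

$$\tfrac12\int\tilde{\mathbf s}\cdot(4qM+N)\tilde{\mathbf s}\,d\xi+\xi_0\big[\bar{\mathbf s}\cdot N\bar{\mathbf s}+2\Lambda(\mathbf e\cdot\bar{\mathbf s})^2\big].$$

The first form is positive definite, because

$$(1-\theta)(4qM+N)=\begin{pmatrix}1-\theta+2\theta^2&2\theta\\2\theta&2-\theta+\theta^2\end{pmatrix}\tag{21}$$

has positive diagonal entries and determinant $(1-\theta)^2(2+\theta+2\theta^2)$. On the line $\mathbf e\cdot\bar{\mathbf s}=0$ we have $\bar{\mathbf s}\cdot N\bar{\mathbf s}=\theta(1-\theta)(\bar s^-)^2$, so the second form is positive definite for large $\Lambda$. This proves (20) for every $P>1$.

### C. A stable pattern which descends too fast

Let $x_1=0$ and $x_2=\pi$. Choose a periodic field $\mathbf Z_*$, smooth away from these two points, with the following properties:

1. $\mathbf Z_*=\mathbf e_j\operatorname{sgn}(x-x_j)$ for $0<|x-x_j|\le3d$.
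2. Each $|Z_*^\pm|$ is bounded away from zero.
3. $\int_x\mathbf Z_*=\mathbf m$.

The first two conditions are compatible: the signs of the components are $(-,+)$ on $(0,\pi)$ and $(+,-)$ on $(\pi,2\pi)$. Since each component takes both signs, its mean can be given any value.

The function $\mathbf Z_*^2$ is smooth, and so is the force $\mathbf f_*=\frac12\partial_x\mathbf Z_*^2$. Put $\mathbf z_*=\mathbf Z_*-\mathbf m$. Let $\mathbf Y_*$ and $\mathbf V_*$ be the fields $\mathbf Y$ and $\mathbf V$ produced by $\mathbf f_*$. Consider the event

$$\|\mathbf z(0)-\mathbf z_*\|\le\beta,\qquad\sup_{t\le T}\|\mathbf Y-\mathbf Y_*\|_{C^2}\le\beta.\tag{22}$$

We first show that, if $\beta$ is small enough in terms of $T$ and $D\le\beta$, then on this event

$$\sup_{t\le T}\|\mathbf z(t)-\mathbf z_*\|\le C_T\beta^{1/4}.\tag{23}$$

Extend $\tau$ by multiplying $\tanh qx-\operatorname{sgn}x$ by a fixed smooth cutoff, so that $\tau=\operatorname{sgn}x$ for $|x|\ge2d$. For shock positions with $|X_j-x_j|\le d$, define

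$$\mathbf U=\mathbf e_j\tau(x-X_j)\quad\text{on }|x-x_j|\le3d,\qquad \mathbf U=\mathbf Z_*\quad\text{elsewhere}.$$

The residual $\mathbf R=\frac12\partial_x\mathbf U^2-M\mathbf U_{xx}-\mathbf f_*$ vanishes in the windows $|x-X_j|\le d$. Outside them $\mathbf R=O(D)$ and $\mathbf U_x=O(1)$.

Set $\mathbf y=\mathbf Y-\mathbf Y_*$ and $\mathbf s=\mathbf z+\mathbf m-\mathbf y-\mathbf U$. Then

$$\mathbf s_t+\partial_x\big(\mathbf U\mathbf s+\tfrac12\mathbf s^2\big)=M\mathbf s_{xx}-\mathbf U_t-\mathbf R+M\mathbf y_{xx}-\partial_x\big[\mathbf y(\mathbf U-\mathbf m+\mathbf s)+\tfrac12\mathbf y^2\big].\tag{24}$$

Let the shock positions solve the ordinary differential equations

$$\dot X_j=-3\Lambda I_j,\qquad I_j=\int\tau'(x-X_j)\,\mathbf e_j\cdot\mathbf s\,dx,\qquad X_j(0)=x_j .$$

Multiply (24) by $\mathbf s$ and integrate. The term cubic in $\mathbf s$ is a total derivative, so no smallness of $\mathbf s$ is needed. We find

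$$\tfrac12\frac d{dt}\int|\mathbf s|^2dx\le-\int\big[\mathbf s_x\cdot M\mathbf s_x+\tfrac12\mathbf U_x\cdot\mathbf s^2+\mathbf U_x\cdot(\mathbf y\mathbf s)\big]dx-3\Lambda\sum_jI_j^2+C(\|\mathbf s\|^2+\beta^2).$$

Outside the windows, the terms containing $\mathbf U_x$ are bounded by $C(\|\mathbf s\|^2+\beta^2)$. Inside a window, the term containing $\mathbf y$ is at most $c\int\tau'|\mathbf s|^2dx+C\beta^2$, with $c$ as in (20). The square of the window's contribution to $I_j$ is at most $2I_j^2+C\|\mathbf s\|^2$. Hence (20) gives

$$\frac d{dt}\|\mathbf s\|^2+c'\sum_j\dot X_j^2\le C(\|\mathbf s\|^2+\beta^2).$$

Initially $\|\mathbf s\|^2\le C\beta$. By Gronwall's inequality, $\|\mathbf s\|^2+\sum_j|X_j-x_j|^2\le C_T\beta$. For small $\beta$ the condition $|X_j-x_j|<d$ thus persists up to time $T$. Since $\|\mathbf U-\mathbf Z_*\|^2\le C(D+\sum_j|X_j-x_j|)$, the bound (23) follows.

We now show that the Burgers interface, under the same force, descends more slowly. Take either component and put $\lambda=m/\int_x|Z_*|$. Because $Z_*$ takes both signs, $|\lambda|<1$. Define a smooth periodic $\phi$ and a number $\Delta>0$ by

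$$\phi'=\lambda|Z_*|-m,\qquad3\Delta=\tfrac12(1-\lambda^2)\min Z_*^2 .$$

Since $\mathcal TV_*=\frac12(Z_*^2-\|z_*\|^2-m^2)$, the function $\chi=\phi-V_*$ satisfies

$$\mathcal T\chi+\tfrac12(\chi_x+Y_*)^2=\tfrac12\|z_*\|^2-\tfrac12(1-\lambda^2)Z_*^2\le\tfrac12\|z_*\|^2-3\Delta .$$

On the event (22), with $\beta$ small, replacing $Y_*$ by $Y$ costs at most $\Delta$, and $|V-V_*|\le1$. Equations (14) and (15) then give

$$L_Th(0)\ge\min h(0)-\operatorname{osc}\phi-1-T\big(\tfrac12\|z_*\|^2-2\Delta\big).$$

On the other hand, for small $\beta$, Eq. (23) gives $\|z(t)\|\le\|z_*\|+1$ and

$$h(T)\le\operatorname{osc}h(T)-T\big(\tfrac12\|z_*\|^2-\Delta\big).$$

Therefore $G\ge\Delta T-C_*$, where $C_*=\operatorname{osc}\phi+1+4\pi(\|z_*\|+1)$ does not depend on $T$. Choose first $T=(C_*+1)/\Delta$ and then $\beta$. We conclude that **$G\ge1$ on the event (22), for every $D\le\beta$.**

### D. The steady state visits the pattern

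It remains to bound the probability of (22) from below, uniformly in $D$. Its two conditions are independent, and the second has a fixed positive probability. For the first, we let the flow decay during an interval of weak noise, as in [1], and then apply a rapid kick. Put $\eta=\beta/4$.

Let $\psi^0=\psi-\int_x\psi$. The following identity, of the div–curl type used in [15], follows from (11) and (13):

$$\frac d{dt}\int_x\psi^0a^2=\tfrac12\|a\|^2\|z\|^2+\int_x\Big[\tfrac16a^4-\tfrac12a^2Y^2-\psi^0Y_x(a^2+2aY)-a^2\sigma-2\psi^0a_x\sigma\Big].\tag{25}$$

By (10) there is an $R$ such that $\|\mathbf z(0)\|\le R$ with probability at least $\frac12$. Suppose also that $\|\mathbf Y\|_{C^1}\le1/T_1$ on $[0,T_1]$, where $T_1\ge1$. Then (12) bounds $\|\mathbf a\|$, $|\psi^0|$ and $\int_0^{T_1}D\|\mathbf z_x\|^2dt$ independently of $T_1$ and $D$. Using $|a^2\sigma|\le a^4/12+3\sigma^2$ in (25), we obtain

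$$\int_0^{T_1}\|\mathbf a\|^4dt\le C_R .$$

For $T_1$ large, it follows that $\|\mathbf z(t)\|\le\eta$ during at least half of $[0,T_1]$. By stationarity,

$$\Pr\{\|\mathbf z\|\le\eta\}\ge\tfrac14\Pr\Big\{\sup_{t\le T_1}\|\mathbf Y\|_{C^1}\le1/T_1\Big\}>0 .$$

Now take a smooth zero-mean field $\mathbf z_1$ with $\|\mathbf z_1-\mathbf z_*\|\le\eta$. Suppose that $\|\mathbf z(0)\|\le\eta$ and that $\|\mathbf Y(t)-t\mathbf z_1/t_1\|_{C^1}\le\eta$ on $[0,t_1]$. The bound on $\mathbf Y$ does not depend on $t_1$. For $t_1$ small, (12) therefore gives $\|\mathbf a(t_1)\|\le2\eta$, and hence $\|\mathbf z(t_1)-\mathbf z_*\|\le\beta$.

The two conditions just imposed are independent, and their probabilities are bounded below uniformly in $D$. By stationarity, the event (22) has probability at least some $p>0$ independent of $D$. Equations (17) and (18) now yield

$$\mathcal E\ge\mathcal E_B+\frac{p-2C_TD^{1/4}}{2T}.$$

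This completes the proof of (A).

## IV. Energy spectrum in a strong mean magnetic field

Let $P$ be arbitrary. To prove (B) we need a converse to (18). We shall show that the influence of one Elsässer field on the other averages out when they pass each other rapidly.

Write $z$ for one field and $w$ for the other, and use a subscript $w$ for quantities belonging to the latter. Work in the frame moving with the Alfvén velocity of $z$. Then $\mathcal T=\partial_t$ and $\mathcal T_w=\partial_t+B\partial_x$, with $|B|=2|b_0|$.

Fix $T$. Let $\Omega_R$ be the event that $\|\mathbf z(0)\|\le R$ and $\sup_{t\le T}\|\mathbf Y\|_{C^1}\le R$. Its probability tends to one as $R\to\infty$, uniformly in $D$ and $b_0$. On $\Omega_R$, Eq. (12) bounds $\|\mathbf z\|$ and $\int_0^TD\|\mathbf z_x\|^2dt$. Below, $\iint$ means $\int_0^Tdt\int_x$, and constants may depend on $R$ and $T$.

### A. A lower bound on the height

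Following the adjoint method of Evans [16], let $\rho>0$ solve, backwards in time,

$$\rho_t+(z\rho)_x+D\rho_{xx}=0,\qquad\rho(T)=1.\tag{26}$$

Then $\int_x\rho=1$ and $\rho_t+(j\rho)_x=0$, where $j=z+D\rho_x/\rho$. Put

$$\mathcal F(t)=D^2\int_x\frac{\rho_x^2}{\rho}=\int_x\rho(j-z)^2 .$$

Equations (13) and (26) give

$$\frac d{dt}\int_x\rho\psi=\int_x\rho\big(\tfrac12j^2-jY+Dz_x+\delta w_x\big)-\tfrac12\mathcal F,\qquad D\int_x\rho z_x=\mathcal F-D\frac d{dt}\int_x\rho\ln\rho .$$

The quantity $\int_x\rho\ln\rho$ is nonnegative and vanishes at $t=T$. Integrating in time, we get

$$\int_xh(T)\ge\mathcal A+\tfrac12\int_0^T\!\mathcal F\,dt+\delta\iint\rho w_x,\qquad\mathcal A=\int_x\rho(0)h(0)+\iint\rho\big(\tfrac12j^2-jY\big).\tag{27}$$

The paths $\dot\gamma=j(\gamma,t)$, with $\gamma(T)$ uniformly distributed, have density $\rho$. Using them as trial paths in (14) shows that $\mathcal A\ge\int_xL_Th(0)$. Thus we need only show that the last term in the inequality (27) is small.

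We first obtain some bounds on $\rho$. By the Cauchy–Schwarz inequality,

$$D\max_x\rho\le D+2\pi D\int_x|\rho_x|\le D+2\pi\mathcal F^{1/2}.\tag{28}$$

Consequently

$$D\iint\rho|\mathbf z_x|\le\int_0^T\big(D\|\mathbf z_x\|^2\big)^{1/2}\big(D\max\rho\big)^{1/2}dt\le C\Big[1+\Big(\int_0^T\!\mathcal F\,dt\Big)^{1/4}\Big].$$

In (27) we also have $\int_xh(T)\le0$, $\mathcal A\ge\frac14\iint\rho j^2-C$ and $|\delta|<D$. It follows that

$$\iint\rho j^2+\int_0^T\!\mathcal F\,dt+D\iint\rho|\mathbf z_x|\le C.\tag{29}$$

### B. Averaging by the Alfvén wave

Fix a small length $r$. Split $w=\omega+\tilde w$, where $\omega=a_w-[a_w]_r$. Then $\|\tilde w\|_{C^1}\le C_r$, while $\int_0^TD\|\omega_x\|^2dt\le C$ independently of $r$. Let

$$F(\omega)=\frac{\omega^2}{1+\omega^2},\qquad H(\omega)=\int_0^\omega sF'(s)\,ds .$$

The functions $F$, $F'$, $F''$, $\omega F'$ and $H$ are all bounded. From (11),

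$$(\partial_t+B\partial_x)F=-\partial_x\big(H+\tilde wF-F'\sigma_w\big)-F''\omega_x\sigma_w+J,$$

where

$$J=\tilde w_x(F-wF')-F'\,\partial_x\big[\sigma_w-\tfrac12w^2\big]_r,\qquad|J|\le C_r .$$

We use the zero-mean primitive $Q$ of $\rho-1$ as a weight, in the manner of Alinhac's ghost weight [17]. It obeys $|Q|\le4\pi$ and $Q_t=\int_xj\rho-j\rho$. Hence

$$\frac d{dt}\int_xQF=\int_x\Big[(\rho-1)\big(BF+H+\tilde wF-F'\sigma_w\big)+Q_tF+Q\big(J-F''\omega_x\sigma_w\big)\Big].$$

By (12) and (29), the time integral of every term except the one containing $B$ is bounded by $C_r$. Therefore

$$\mathcal N\equiv\iint\rho F(\omega)\le\int_0^T\|\omega\|^2dt+\frac{C_r}{|B|}.\tag{30}$$

Thus $\rho$ cannot concentrate on the small-scale structures of $w$. By (10), the expectation of $\mathcal N$ over $\Omega_R$ is at most $Cr^{2/3}+C_r/|B|$.

Now use the identity $w_x=\tilde w_x+\partial_x\arctan\omega+F\omega_x$, together with $\arctan^2\omega\le(\pi^2/4)F$. The three contributions to $\delta\iint\rho w_x$ are bounded, respectively, by $C_rD$,

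$$D\Big|\iint\rho_x\arctan\omega\Big|\le C\Big(\int_0^T\!\mathcal F\,dt\Big)^{1/2}\mathcal N^{1/2},$$

and

$$D\iint\rho F|\omega_x|\le\int_0^T\big(D\|\omega_x\|^2\big)^{1/2}\big(D\max\rho\big)^{1/2}\Big(\int_x\rho F\Big)^{1/2}dt\le C\mathcal N^{1/4}.$$

The last step uses Hölder's inequality with exponents $2,4,4$, the bounds (28) and (29), and $\int_x\rho F\le1$. Since $\mathcal N\le T$, Eq. (27) becomes

$$\int_x\big[L_Th(0)-h(T)\big]\le C_rD+C\mathcal N^{1/4}\quad\text{on }\Omega_R,\tag{31}$$

with $C$ independent of $r$.

Let $D\to0$ and $|b_0|\to\infty$ together, then $r\to0$, and finally $R\to\infty$. Equations (18), (30) and (31) show that

$$\int_x|L_Th(0)-h(T)|\to0\quad\text{in probability}.\tag{32}$$

By (10), the laws of $z(0)$ are tight in $L^2$. In the moving frame $Y$ has a fixed law and is independent of $z(0)$. By stationarity and homogeneity, $z(T)$ has the law of $z(0)$. Since $L_T$ is continuous in the supremum norm, (32) shows that every limit point of these laws is invariant under the inviscid Burgers evolution, for every $T$. It is therefore the unique Burgers steady state.

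The third-moment bound in (10) gives $E(k)\to E_B(k)$ for each $k$, and the tail bound then gives (3). This proves (B).

## V. Scaling for arbitrary mean field and Prandtl number

For the upper bounds we apply the modified Kármán–Howarth–Monin identity of Goldman, Josien and Otto [18] to each Elsässer field. It uses only the total dissipation, and so does not require the fields to decouple.

Let $\zeta=z(x+l)-z(x)$. The increment of $(m+z)z_x$ is $(m+z)\zeta_x+\zeta\,\partial_l\zeta$, and $z_x=\partial_l\zeta-\zeta_x$. Hence, for any smooth $\Phi$,

$$\int_x\Phi'(\zeta)\big[(m+z)\zeta_x+\zeta\,\partial_l\zeta\big]=\partial_l\int_x\Psi(\zeta),\qquad\Psi'=\zeta\Phi'-\Phi,\quad\Psi(0)=0 .$$

The mean field has dropped out. Take $\Phi''(\zeta)=\tanh n\zeta$ with $\Phi(0)=\Phi'(0)=0$. Apply Itô's formula to $\int_x\Phi(\zeta)$, integrate over separations from $0$ to $l$, and average in the steady state.

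Since $|\Phi''|\le1$, the Itô terms of the two fields total at most $8\varepsilon l$. By (9), the viscous terms total at most

$$4\,l\max(\nu,\mu)\langle\|\mathbf z_x\|^2\rangle\le8\bar P\varepsilon l .$$

Thus $\sum_\pm\langle\Psi(\zeta^\pm)\rangle\le8(1+\bar P)\varepsilon l$. As $n\to\infty$, $\Psi$ increases to $|\zeta|^3/6$, which proves (4).

Next, $S_2(l)=8\sum_k(1-\cos kl)E(k)$, so that

$$c\sup_{l'\le2l}S_2(l')\le\Sigma(l)\le\frac Cl\int_0^lS_2(l')\,dl'.\tag{33}$$

The upper bound in (5) follows from (4) and Hölder's inequality.

For the lower bound we may assume $\varepsilon_l>0$, so that $\Sigma=\Sigma(l)>0$ by (9). Let $\varphi$ be a smooth odd function, supported in $[-1,1]$ and positive on $(0,1)$. Its Fourier transform does not vanish on $[1,2]$. Put $\varphi_l(x)=l^{-1}\varphi(x/l)$ and $y=\varphi_l*z$. For at least one of the two fields, the noise driving $y$ has variance at least $c\varepsilon_l$ per unit time.

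Let $\bar z(x)$ be the average of that field over $[x-l,x+l]$. The nonlinear term in the equation for $y$ is

$$\varphi_l'*\tfrac12z^2=\bar z\,y_x+\tfrac12\int\varphi_l'(s)\,[z(x-s)-\bar z(x)]^2ds.\tag{34}$$

Apply Itô's formula to $\int_x\Phi(y)$, now with $\Phi=\sqrt{\Sigma+y^2}-\sqrt\Sigma$. We have $|\Phi'|\le1$ and $0\le\Phi\le|y|$, and (33) gives $\langle y^2\rangle\le C\Sigma$. The terms are estimated as follows.

* The Alfvén term integrates to zero.
* The sweeping term $\bar zy_x$ gives $-\int_x\bar z_x\Phi$, where $\bar z_x=[z(x+l)-z(x-l)]/2l$. By (33), this term and the remainder in (34) have averages of size at most $C\Sigma/l$.
* The viscous term contributes at most $CD\Sigma^{1/2}/l^2$.
* By Jensen's inequality, $\langle\Phi''\rangle\ge\Sigma(\Sigma+\langle y^2\rangle)^{-3/2}$. The Itô term is therefore at least $c\varepsilon_l\Sigma^{-1/2}$.

Stationarity thus requires

$$c\,\varepsilon_l\le\frac{\Sigma^{3/2}}l+\frac{D\Sigma}{l^2},$$

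which completes the proof of (C).

For the forcing (8), put $\epsilon_0=\operatorname{tr}A_0$. Then $\varepsilon\le C\epsilon_0\ln K$, and $\varepsilon_l\ge c\epsilon_0$ for $1/K\le l\le1$. In the inertial range $\max\{1/K,(D^3/\epsilon_0)^{1/4}\}\le l\le1$ we obtain

$$c\,(\epsilon_0l)^{2/3}\le\Sigma(l)\le C\,(\epsilon_0l\ln K)^{2/3},\tag{35}$$

with constants depending only on $P$. Up to the logarithm, this is the integrated form of the spectrum $E(k)\sim k^{-5/3}$ proposed for the Burgers equation in [19] and for the present model in [5].

Kraichnan's spectrum would instead give $\Sigma\sim(\varepsilon|b_0|l)^{1/2}$. This violates (5) when $|b_0|\gg(\varepsilon l)^{1/3}$, which is the regime for which it was proposed. It is therefore excluded in this model at every Prandtl number.

## VI. Summary

We have proved that the energy spectrum of the randomly forced $1d$MHD model depends on the mean magnetic field in the inviscid limit, for every magnetic Prandtl number $P>1$ and every smooth nondegenerate noise. The terms in $\nu-\mu$ are small at large scales, but they act at full strength inside shocks and change which shocks are allowed. As a result, the energy exceeds the Burgers value at every finite mean field. For every $P$ we have also proved that the Burgers spectrum is restored in the strong-field limit, and that $1/|k|$ forcing gives Kolmogorov scaling up to a logarithm, uniformly in the mean field.

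Our argument gives no useful estimate of the excess $c_0$, which by (B) must tend to zero as $|b_0|\to\infty$. For $P<1$ and finite $b_0$ we have shown only that $\liminf\mathcal E\ge\mathcal E_B$, and whether equality holds remains open. The proofs are one-dimensional, and we make no claim about three-dimensional MHD.
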